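\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}\newcommand{\bk}{\mathbf k}\newcommand{\bl}{\mathbf l}
\newcommand{\bp}{\mathbf p}\newcommand{\bs}{\mathbf s}\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}\newcommand{\bx}{\mathbf x}
\newcommand{\bg}{{\boldsymbol\gamma}}\newcommand{\bz}{{\boldsymbol\zeta}}
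\newcommand{\btau}{{\boldsymbol\tau}}\newcommand{\bell}{{\boldsymbol\ell}}
\newcommand{\dd}{\,\mathrm d}\newcommand{\ii}{\mathrm i}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Sewing and local times without commuting filtrations]{Multiparameter stochastic sewing and the optimal regularity of local times without commuting filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiparameter stochastic sewing lemma of Bechtold, Harang and Kern and their regularity theorem for local times both assume a commuting filtration. We dispense with this assumption. We find a range of exponents in which the Riemann sums converge for every filtration. In the plane this range is optimal up to its boundary, and it is strictly smaller than in the commuting case. For local times we use a non-determinism condition that involves neither a filtration nor Gaussianity, and we determine the optimal joint regularity on the H\"older--Besov scale. In particular, the spatial exponent known for $H^\alpha$ is also reached in $C^\alpha$. We also find the exact exponents for the fractional Brownian sheet up to the coordinate hyperplanes.
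\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent A sewing lemma builds an integral out of local approximations $\Xi_{s,t}$. In the version of Gubinelli \cite{Gub}, the Riemann sums converge if $\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$ is of order $|t-s|^\beta$ with $\beta>1$. L\^e \cite{Le} showed that for adapted random germs $\beta>\frac12$ is enough, provided that conditioning on the past gains a factor $|t-s|^\gamma$ with $\beta+\gamma>1$. Harang \cite{Har} extended the deterministic lemma to rectangles. Bechtold, Harang and Kern \cite{BHK} did the same for the stochastic lemma, under the same two conditions on $\beta$ and $\gamma$.

The main application in \cite{BHK} concerns the local time $L$ of a Gaussian field $W:[0,1]^d\to\RR^n$. If $W$ is additively locally non-deterministic (LND) with exponents $\zeta_1,\dots,\zeta_d$, then $L$ is H\"older continuous in time, of an order above $\frac12$, with values in $H^\alpha$ whenever
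\begin{equation}\label{old}
\alpha<\frac{Q-n}2,\qquad Q:=\sum_{i=1}^d\frac1{\zeta_i}.
\end{equation}
For multiplicatively LND fields, $Q$ is replaced by $1/\max_i\zeta_i$. Estimates of this kind are the input for pathwise regularization by noise in the plane \cite{BHR}. Both results of \cite{BHK} require a commuting filtration. The authors note that this property is unclear for strongly LND fields, and they propose these fields and stable fields as future problems.

\bigskip

We improve both results. First, we prove a sewing lemma for \emph{arbitrary} filtrations (Theorem \ref{sewing}). For $d=2$ its condition is
\[
\beta>\max\Big\{\frac12,\ 1-\gamma,\ \frac{3-\gamma}4\Big\},
\]
and a Gaussian counterexample shows that this threshold cannot be lowered (Theorem \ref{counter}). For general $d\ge2$, the condition $\beta+\gamma>1$ gives convergence for every filtration if $\beta\ge1-\frac1{d+1}$. It does not if $\beta<1-\frac1{2+\lfloor\log_2d\rfloor}$. The two bounds agree in the plane, where they equal $\frac23$. For $d\geq3$ a gap remains.

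Second, we prove the local time theorem under a weak form of LND, stated in terms of characteristic functions. It covers the fields of \cite{BHK} as well as strongly or sectorially LND Gaussian and stable fields. We obtain regularity in $C^\bg B^\alpha_{p,1}$ for all time exponents $\bg\in[0,1)^d$ and all $p\in[2,\infty]$, and for $p\in[1,2)$ in the additive case if the paths have the matching H\"older regularity (Theorem \ref{main}). For example, in the additive case $L_\bt$ belongs to $C^\alpha$ in the whole range \eqref{old}, where Sobolev embedding would lose $n/2$ derivatives. All these exponents are optimal (Theorem \ref{optimal}). For the fractional Brownian sheet on $[0,1]^d$ we determine the exact exponents for $p\geq2$ (Theorem \ref{fbs}). At a fixed time and for $d\ge2$, the Sobolev exponent $\frac1{2\max_i H_i}-\frac n2$ of \cite{BHR,BHK} improves to $\frac1{\max_i H_i}-\frac n2$.

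\bigskip

The reconstruction theorem of Bellingeri and Kern \cite{BK} extends the sewing lemma of \cite{BHK} to distributions and also assumes commutation. Moment inequalities for weakly dependent fields without commutation are proved in \cite{BCZ}. For the classical theory of local times we refer to \cite{GH}. Space-time regularity on Sobolev, Besov and related scales is studied for one parameter in \cite{HP,GG,LeB,RT}, and derivatives of local times of sums of independent processes in \cite{HX}. Ayache, Wu and Xiao \cite{AWX} proved that the local time of the fractional Brownian sheet is jointly continuous away from the coordinate hyperplanes when $Q>n$. Their spatial H\"older exponent is in general smaller than $(Q-n)/2$. Fourier moments of occupation measures under sectorial LND are estimated in \cite{WX}.

\subsection*{Sketch of main ideas}
Without commutation, conditioning in one direction destroys the martingale structure in the others. We therefore never compose conditional expectations. Instead we subdivide a box in several directions at once and apply the one-parameter BDG inequality along diagonal chains of sub-boxes. A small linear programme decides which directions to use at which scale. In the counterexample, the field is correlated only between incomparable points, which the joint past does not see. These correlations are hidden from the marginal pasts by adding less correlated fields.

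For local times we replace martingales by the superorthogonality argument of Gressman, Pierce, Roos and Yung \cite{GPRY}, applied in one direction after another. It bounds each Littlewood--Paley block of the occupation measure by a square function. The square of this function is bounded in turn by a mollification of the occupation measure. So an $L^{m/2}$ estimate implies an $L^m$ estimate, and we can iterate from $L^1$ to $L^\infty$.

\subsection*{Organization of the paper}
Section \ref{prelim} fixes notation. Section \ref{secsew} contains the sewing lemma and the counterexample. Section \ref{seclnd} introduces weak LND, and Section \ref{secloc} treats local times. The last two do not depend on Section \ref{secsew}.

\section{Preliminaries on multiparameter stochastics}\label{prelim}
\subsection{Rectangular increments and grid-like partitions}
We work on $[0,1]^d$. Other boxes are reached by an affine change of parameters. A set $\theta\subset[d]=\{1,\dots,d\}$ is identified with its indicator vector. Bold letters denote vectors, the operations $\le,\wedge,\vee$ act componentwise, and a scalar in a vector expression stands for the constant vector. For a non-degenerate rectangle $R=[\bs,\bt]$ we write $\bh=\bt-\bs$ and $\bh^\ba=\prod_ih_i^{a_i}$, and $|R|$ is its volume.

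A \emph{germ} $\Xi$ assigns a real random variable $\Xi_{\bs,\bt}$ to each rectangle. Given formal linear combinations $x^i$ of intervals, we define $\Xi_{\bs,\bt}[(x^i)_{i\in\theta}]$ by replacing the side $[s_i,t_i]$ with $x^i$ for $i\in\theta$ and expanding multilinearly. A partition $\cP^i$ of $[s_i,t_i]$, of mesh $|\cP^i|$, is identified with the sum of its intervals. A combination $[s,t]-[s,u]-[u,t]$ with $s<u<t$ is called a \emph{defect}. The Riemann sums and $\delta$-operators of \cite{Har,BHK} are
\[
\cP^\theta\Xi_{\bs,\bt}=\Xi_{\bs,\bt}[(\cP^i)_{i\in\theta}],\qquad
\delta^\theta_\bu\Xi_{\bs,\bt}=\Xi_{\bs,\bt}\big[([s_i,t_i]-[s_i,u_i]-[u_i,t_i])_{i\in\theta}\big].
\]
The germ is \emph{additive in the directions} $\theta$ if $\delta^{\{i\}}\Xi=0$ for all $i\in\theta$.

\subsection{Multiparameter filtrations}
A filtration is a family of $\sigma$-fields with $\cF_\bs\subset\cF_\bt$ for $\bs\le\bt$. For $\eta\subset[d]$, let $\cF^\eta_\bs$ be the $\sigma$-field at the point with coordinates $s_i$ for $i\in\eta$ and $1$ otherwise. Put $\EE^\eta_\bs=\EE[\,\cdot\,|\cF^\eta_\bs]$. A germ is adapted if $\Xi_{\bs,\bt}$ is $\cF_\bt$-measurable. The filtration \emph{commutes} if $\EE[Y|\cF_\bs]=\EE[Y|\cF_{\bs\wedge\bt}]$ for bounded $\cF_\bt$-measurable $Y$. We do not assume this unless we say so.

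We write $\norm\cdot_m$ for the norm of $L_m(\Omega)$. If $m\ge2$ and $(Z_k)$ is adapted to a one-parameter filtration $(\mathcal G_k)$, the BDG and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\sum_kZ_k\Big\|_m\le\sum_k\norm{\EE[Z_k|\mathcal G_{k-1}]}_m+C_m\Big(\sum_k\norm{Z_k}_m^2\Big)^{1/2}.
\end{equation}

\subsection{Besov spaces and occupation measures}
Let $\varphi_0$ be smooth and radially non-increasing on $\RR^n$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. For $j\ge1$ put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$. Let $K_j$ be the inverse Fourier transform of $\varphi_j$ and $\Delta_jf=K_j*f$. The norm of $B^\alpha_{p,q}$ is the $\ell^q$ norm of $(2^{j\alpha}\norm{\Delta_jf}_{L^p})_{j\ge0}$. Thus $B^\alpha_{2,2}=H^\alpha$, and $B^\alpha_{\infty,\infty}=C^\alpha$ for non-integer $\alpha>0$. The conjugate exponent of $p$ is $p'$.

For a measurable field $W:[0,1]^d\to\RR^n$, let $\mu_R$ be the image under $W$ of Lebesgue measure on $R$. Put $L_\bt=\mu_{[\mathbf0,\bt]}$, identified with its density when it has one. The rectangular increment of $L$ over $R$ is $\mu_R$, and we write $L\in C^\bg B^\alpha_{p,q}$ if
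\[
\norm L_{C^\bg B^\alpha_{p,q}}:=\sup_R\,\bh^{-\bg}\norm{\mu_R}_{B^\alpha_{p,q}}<\infty .
\]

\section{Multiparameter stochastic sewing for arbitrary filtrations}\label{secsew}
\noindent For $\gamma>0$ define
\[
\lambda_d(\gamma)=\min\Big\{\gamma,\ \min_{1\le k\le d}\Big(\frac1{2k}+\frac{(k-1)\gamma}{2d}\Big)\Big\}.
\]
This is non-increasing in $d$. Its graph is the polygon through the origin and the points
\[
P_k=\Big(\frac d{k(k+1)},\frac1{k+1}\Big),\qquad k=d,\dots,1,
\]
continued by the constant $\frac12$. In particular $\lambda_d(\gamma)=\gamma$ for $\gamma\le\frac1{d+1}$, and $\lambda_2(\gamma)=\min\{\gamma,\frac{1+\gamma}4,\frac12\}$.

\subsection{A moment inequality without commutation}
For a vector $\bell$ of positive integers, write $\ell(\eta)=\sum_{i\in\eta}\ell_i$ and $|\bell|=\ell([d])$.

\begin{lem}\label{weights}
Let $\lambda=\lambda_d(\gamma)$. There are weights $w(\eta)\ge0$, $\emptyset\ne\eta\subset[d]$, such that
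\begin{equation}\label{lp}
\sum_{\eta\ni i}w(\eta)\le\frac{\ell_i}2\quad(i\in[d]),\qquad
\sum_{\ell(\eta)>x}w(\eta)+\gamma x\ge\lambda|\bell|\quad(x\ge0).
\end{equation}
\end{lem}
\begin{proof}
The conditions are linear in $(w,\gamma,\lambda)$, hold at the origin, and survive an increase of $\gamma$. So it suffices to treat $(\gamma,\lambda)=P_k$.

Choose a uniformly random $k$-element set $S\subset[d]$ and, independently, i.i.d.\ uniform variables $U_i\in[0,1]$. List $S$ as $i_1,\dots,i_k$ in decreasing order of $U_i\ell_i$. Give $\{i_1,\dots,i_r\}$ the weight $\gamma\ell_{i_r}$ for $1\le r\le k$, and give all other sets the weight $0$. Let $w$ be the expectation of these weights.

The sets with $\ell(\eta)>x$ receive at least $\gamma(\ell(S)-x)$ in total, and $\gamma\EE\ell(S)=|\bell|/(k+1)$. This is the second condition. If $i\in S$, the sets containing $i$ receive $\gamma\sum_{j\in S}\ell_j\mathbf 1\{U_j\ell_j\le U_i\ell_i\}$. For $j\ne i$ we have $\ell_j\mathbb P(U_j\ell_j\le U_i\ell_i)\le\ell_i/2$. Hence
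\[
\sum_{\eta\ni i}w(\eta)\le\frac kd\,\gamma\Big(1+\frac{k-1}2\Big)\ell_i=\frac{\ell_i}2.\qedhere
\]
\end{proof}

\begin{lem}\label{moment}
Let $m\ge2$, let $0\le p^i_0\le\dots\le p^i_{2^{\ell_i}}\le1$ for $i\in[d]$, and put $\bp_\bk=(p^i_{k_i})_i$. For $1\le k_i\le2^{\ell_i}$, let $Z_\bk$ be $\cF_{\bp_\bk}$-measurable with
\[
\big\|\EE^\eta_{\bp_{\bk-1}}Z_\bk\big\|_m\le2^{-\gamma\ell(\eta)}\qquad\text{for all }\eta\subset[d].
\]
Then $\norm{\sum_\bk Z_\bk}_m\le C_{m,d}\,2^{(1-\lambda_d(\gamma))|\bell|}$.
\end{lem}
\begin{proof}
For a box $B$ of indices, let $A_B$ be the average of $Z$ over $B$. Cut $B$ into $K$ equal parts in each direction of a set $\eta\neq\emptyset$. The sub-boxes $B'$ are indexed by $\{1,\dots,K\}^\eta$. The lines parallel to $(1,\dots,1)$ split this index set into at most $dK^{|\eta|-1}$ chains, each of length at most $K$. Along a chain, the $\sigma$-fields $\cF^\eta$ at the upper corners form a one-parameter filtration to which the $A_{B'}$ are adapted. By the tower property, the conditional expectation of $A_{B'}$ given $\cF^\eta$ at the lower corner of $B'$ has norm at most $2^{-\gamma\ell(\eta)}$. Applying \eqref{bdg} to each chain and summing gives
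\begin{equation}\label{chain}
\norm{A_B}_m\le dC_mK^{-1/2}\max_{B'}\norm{A_{B'}}_m+2^{-\gamma\ell(\eta)}.
\end{equation}

List the non-empty sets as $\eta_1,\eta_2,\dots$ in non-increasing order of $\ell(\eta)$. Starting from the whole index box, apply \eqref{chain} successively with $\eta=\eta_\nu$ and $K=2^{\lfloor2w(\eta_\nu)\rfloor}$. The first condition in \eqref{lp} ensures that these subdivisions are possible. The final averages have norm at most $1$, and there are fewer than $2^d$ steps. Therefore the average over the whole box has norm at most a constant times
\[
2^{-\sum_\eta w(\eta)}+\sum_\nu2^{-w(\eta_1)-\dots-w(\eta_{\nu-1})-\gamma\ell(\eta_\nu)}.
\]
By the second condition in \eqref{lp}, with $x=0$ and $x=\ell(\eta_\nu)$, each term is at most $2^{-\lambda_d(\gamma)|\bell|}$.
\end{proof}

\subsection{The sewing lemma}
The hypothesis on the germ is that of \cite[Section 3.3]{BHK}.

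\begin{thm}\label{sewing}
Let $m\ge2$, $\alpha\ge0$ and $\beta,\gamma>0$ with $\varepsilon:=\beta+\lambda_d(\gamma)-1>0$. Let $\Xi$ be a germ in $L_m$, adapted to an arbitrary filtration, such that
\begin{equation}\label{germ}
\norm{\EE^\eta_\bs\delta^\theta_\bu\Xi_{\bs,\bt}}_m\le\Gamma\,\bh^{\alpha\theta^c+\beta\theta+\gamma\eta}
\qquad\text{for all }\eta\subset\theta\ne\emptyset\text{ and }\bs<\bu<\bt.
\end{equation}
Then for every $\theta\subset[d]$, the sums $\cP^\theta\Xi_{\bs,\bt}$ converge in $L_m$ as $\max_{i\in\theta}|\cP^i|\to0$. The limits $\cI^\theta\Xi_{\bs,\bt}$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cI^\theta\Xi$ is adapted and additive in the directions $\theta$, and
\[
\norm{\cI^\theta\Xi_{\bs,\bt}-\cP^\theta\Xi_{\bs,\bt}}_m\lesssim\Gamma\max_{i\in\theta}|\cP^i|^\varepsilon.
\]
\item For $\theta\ne\emptyset$ and $\eta\in\{\emptyset,\theta\}$,
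\begin{equation}\label{remainder}
\Big\|\EE^\eta_\bs\sum_{\theta'\subset\theta}(-1)^{|\theta'|}\cI^{\theta'}\Xi_{\bs,\bt}\Big\|_m\lesssim\Gamma\,\bh^{\alpha\theta^c+\beta\theta+\gamma\eta}.
\end{equation}
\item Let $\cA^\theta$ be adapted germs, additive in the directions $\theta$, with $\cA^\emptyset=\Xi$. If they satisfy \eqref{remainder} in place of $\cI^\theta\Xi$ for all $\eta\subset\theta\ne\emptyset$, then $\cA^\theta=\cI^\theta\Xi$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: Decomposition into defects.} We use a dyadic decomposition as in \cite{Le}. Let $\cQ$ be a partition of an interval $I$. Take the dyadic subintervals $D$ of $I$ half-open, except that the last one of each generation is closed. Let $I_D$ be the convex hull of the points of $\cQ$ in $D$, regarded as $0$ if there are fewer than two such points. If both children $D'<D''$ of $D$ contain points of $\cQ$, let $G_D$ be the interval from the last point in $D'$ to the first point in $D''$. Otherwise put $G_D=0$.

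Then $r_D=I_D-I_{D'}-G_D-I_{D''}$ is a sum of at most two defects supported in $\overline D$. Each interval of $\cQ$ equals exactly one $G_D$. By telescoping, $I-\cQ=\sum_Dr_D$, and the sum is finite.

Now let $\cQ$ refine a partition $\cP$ of an interval of length $h$, and apply this to every $I\in\cP$. For $\ell\ge1$, collect the intervals $D$ with length in $(2^{-\ell}h,2^{1-\ell}h]$. Each $I$ contributes at most one generation, so these intervals do not overlap and there are fewer than $2^\ell$ of them. Only levels with $2^{-\ell}<|\cP|/h$ occur.

\emph{Step 2: The main estimate.} Let $\theta\ne\emptyset$, and let $\cQ^i$ refine $\cP^i$ for $i\in\theta$. We claim that for $\eta\in\{\emptyset,\theta\}$,
\begin{equation}\label{block}
\norm{\EE^\eta_\bs\Xi_{\bs,\bt}[(\cP^i-\cQ^i)_{i\in\theta}]}_m\lesssim\Gamma\,\bh^{\alpha\theta^c+\beta\theta+\gamma\eta}\prod_{i\in\theta}\big(|\cP^i|/h_i\big)^\varepsilon .
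\end{equation}
Apply Step 1 in each direction of $\theta$ and fix the levels $\bell=(\ell_i)_{i\in\theta}$. Their contribution is a sum of at most $2^{|\theta|}$ arrays. The entries are terms $\delta^\theta\Xi$ over rectangles lying in distinct cells of a grid with at most $2^{\ell_i}$ intervals in direction $i$.

Pad the arrays with zeros. By \eqref{germ} and the tower property, after division by $C\Gamma\bh^{\alpha\theta^c+\beta\theta}2^{-\beta|\bell|}$ each array satisfies the hypothesis of Lemma \ref{moment} for the $|\theta|$-parameter filtration $\cF^\theta$. Since $\lambda_{|\theta|}\ge\lambda_d$, the contribution has norm $\lesssim\Gamma\bh^{\alpha\theta^c+\beta\theta}2^{-\varepsilon|\bell|}$. After applying $\EE^\theta_\bs$, the triangle inequality gives instead the bound $C\Gamma\bh^{\alpha\theta^c+(\beta+\gamma)\theta}2^{-(\beta+\gamma-1)|\bell|}$, and $\beta+\gamma-1\ge\varepsilon$. Summing over the levels that occur proves \eqref{block}.

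\emph{Step 3: Convergence.} Pass from $\cP$ to $\cQ$ one direction at a time. Each difference has $\cP^j-\cQ^j$ in one direction $j$ and a partition $\mathcal R^i$ in every other direction of $\theta$. Write $\mathcal R^i=[s_i,t_i]-([s_i,t_i]-\mathcal R^i)$ and expand. Every resulting term is covered by \eqref{block} for a subset of $\theta$ containing $j$. As $\varepsilon\le\beta$, we obtain
\[
\norm{\cP^\theta\Xi_{\bs,\bt}-\cQ^\theta\Xi_{\bs,\bt}}_m\lesssim\Gamma\max_{j\in\theta}|\cP^j|^\varepsilon .
\]
Any two grid-like partitions have a common refinement, so the sums converge at the stated rate. The limit is adapted, and additivity follows by using partitions that contain the cutting point. Taking $\cP^i$ trivial in \eqref{block} and refining $\cQ$ gives (ii).

\emph{Step 4: Identification.} We prove (iii) by induction on $|\theta|$. Let $\cP$ be the uniform partition into $2^\ell$ intervals in each direction of $\theta$. By Lemma \ref{moment}, $\cP^\theta\sum_{\theta'\subset\theta}(-1)^{|\theta'|}\cA^{\theta'}\to0$ as $\ell\to\infty$. By additivity, $\cP^\theta\cA^\theta=\cA^\theta$. For $\theta'\subsetneq\theta$, the variable $\cP^\theta\cA^{\theta'}=\cP^\theta\cI^{\theta'}\Xi$ is a limit of Riemann sums of $\Xi$ over refinements of $\cP$, so it tends to $\cI^\theta\Xi$ by (i). Since $\sum_{\theta'\subset\theta}(-1)^{|\theta'|}=0$, we conclude that $\cA^\theta=\cI^\theta\Xi$.
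\end{proof}

\begin{rem}
For commuting filtrations, \eqref{remainder} holds for all $\eta\subset\theta$ \cite{BHK}. In general this is false. Let $d=2$ and $\alpha\le\beta<1$. For large dyadic $N$, take disjoint intervals $J_N$ of length $N^{-1/(2\gamma)}$ and independent standard Gaussians $\xi^N_1,\dots,\xi^N_N$. Let $\xi^N_k$ enter the filtration at $(\max J_N,\frac{k-1}N)$, and let $S_N=N^{-1/2}\sum_k\xi^N_k$ enter it at $(0,1)$. Put $f_N=N^{1-\beta}\xi^N_k$ on $[\frac{k-1}N,\frac kN)$. Define $\Xi_{\bs,\bt}=|J_N|^\beta\EE^{\{2\}}_\bs\int_{s_2}^{t_2}f_N$ if $[s_1,t_1]=J_N$, and $\Xi_{\bs,\bt}=0$ otherwise.

On such a rectangle, $\Xi$ and $\delta^{\{2\}}\Xi$ are each a multiple of a single $\xi^N_k$, with coefficient at most $\bh^\beta$ in modulus. Also $\EE^{\{2\}}_\bs\delta^{\{2\}}\Xi=0$ and $\EE^{\{1\}}_\bs\xi^N_k=|J_N|^\gamma S_N$. Hence \eqref{germ} holds. But $\cI^{\{1\}}\Xi=\cI^{\{1,2\}}\Xi=0$, while $\cI^{\{2\}}\Xi=|J_N|^{\beta+\gamma(2\beta-1)}S_N$ on $J_N\times[0,1]$. So \eqref{remainder} fails for $\theta=\{1,2\}$ and $\eta=\{1\}$.
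\end{rem}

\subsection{Necessary conditions}
For $r=1$, the minimum in the next theorem is $\lambda_2(\gamma)$. Theorem \ref{sewing} is therefore optimal in the plane, up to the case of equality.

\begin{thm}\label{counter}
Let $r\ge1$ be an integer with $2^r\le d$. Let $\gamma>0$ and $0<\alpha\le\beta$ satisfy
\begin{equation}\label{bad}
\beta+\min\Big\{\gamma,\ \frac12,\ \gamma-\frac{(r+2)\gamma-1}{2^{r+1}}\Big\}<1 .
\end{equation}
Then there are a filtration and an adapted Gaussian germ that satisfy \eqref{germ} and $\norm{\Xi_{\bs,\bt}}_m\lesssim\bh^\alpha$ for every $m$, such that the dyadic Riemann sums over $[0,1]^d$ are unbounded in probability.
\end{thm}

If $\beta<1-\frac1{r+2}$, then \eqref{bad} holds for $\gamma$ slightly larger than $1-\beta$. This gives the necessary condition stated in the introduction.

\begin{proof}
We may assume $d=2^r$. In higher dimension, multiply the germ by $\prod_{i>2^r}h_i$ and let the filtration depend only on the first $2^r$ parameters.

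\emph{Step 1: A stationary field.} For $q\in\{1,2,4,\dots,d\}$, split $[d]$ into $d/q$ consecutive blocks $B$ of size $q$. Put $V_q=[1,2d/q]^q$ and define on $\RR^q$
\[
g_q(\omega)=\int_\RR\mathbf 1\{\omega/t\in V_q\}|t|^{-q}\dd t,\qquad\text{so that}\quad\int Fg_q=\int_{V_q}\int_\RR F(tv)\dd t\dd v .
\]
On $\RR^d$ let $f_q(\omega)=\prod_Bg_q(\omega_B)$ and $\chi(\omega)=\prod_i(\frac2{\omega_i}\sin\frac{\omega_i}2)^2$. Fix a dyadic $N$ and set
\[
A_q=N^{-\gamma d(2-(2+\log_2q)/q)},\qquad f=\sum_qA_qf_q .
\]
Then $N^{-2\gamma d}\le A_q\le A_1=1$, and $A_q^2/A_{q/2}=N^{-2\gamma(d-d/q)}$ for $q\geq 2$. Let $(Y_\bk)_{\bk\in\mathbb Z^d}$ be centered Gaussian with covariance $\int e^{\ii\langle\bk-\bl,\omega\rangle}\chi f\dd\omega$. Its variance is bounded uniformly in $N$. We record two facts.

First, $\int e^{\ii\langle\bx,\omega\rangle}\chi f_q\dd\omega=0$ if $x_i\ge1$ for all $i$ in some block $B$. Indeed, the integral factorizes over the blocks. For fixed $v$, the $t$-integral in the factor of $B$ is $2\pi$ times the density of $\sum_{i\in B}v_i(U_i-U_i')$ at $\langle\bx_B,v\rangle$, where the $U_i,U_i'$ are independent and uniform on $[0,1]$. This density vanishes on $[\sum_{i\in B}v_i,\infty)$.

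Second, if $q\ge2$, then $f_q/f_{q/2}\lesssim\prod_B|\omega_B|^{-1}$ on the support of $f_q$. Indeed, on the support of $g_q$ the coordinates of $\omega$ have the same sign and ratios at most $2d/q$, and $g_q(\omega)\lesssim|\omega|^{1-q}$. If $\omega'$ is one half of $\omega$, then $\omega'/t\in V_{q/2}$ for all $t$ of the right sign with $\frac12\min_i|\omega'_i|\le|t|\le\min_i|\omega_i'|$. Hence $g_{q/2}(\omega')\gtrsim|\omega|^{1-q/2}$.

\emph{Step 2: Prediction.} Let $\eta\ne\emptyset$ and $\kappa\in(0,1)$. Let $\phi=\sum a_\bl Y_\bl$ be a finite sum over indices with $l_i<k_i$ for all $i\in\eta$. With $P(\omega)=\sum a_\bl e^{\ii\langle\bk-\bl,\omega\rangle}$,
\[
\EE[Y_\bk\phi]=\sum_qA_q\int P\chi f_q,\qquad\EE\phi^2=\int|P|^2\chi f .
\]
If $|\eta|>d-d/q$, then $\eta$ contains a block and the $q$-th term vanishes. Otherwise $q\ge2$, and by Cauchy--Schwarz the square of the $q$-th term is at most $\EE\phi^2$ times
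\[
A_q\int\chi f_q\frac{A_qf_q}f
\lesssim A_q\Big(\frac{A_q}{A_{q/2}}\Big)^{1-\kappa}\int\chi f_q\prod_B|\omega_B|^{\kappa-1}
\lesssim N^{-2\gamma|\eta|+2\gamma d\kappa}.
\]
Here we used $A_qf_q/f\le\min\{1,A_qf_q/(A_{q/2}f_{q/2})\}$. The last integral is finite because $|t|^{\kappa-1}\min\{1,t^{-2}\}$ is integrable.

Put $Z^N_\bk=N^{-\gamma d\kappa}(Y_\bk+N^{-\gamma d})$ for $\bk\in\{1,\dots,N\}^d$. Gaussian conditioning is orthogonal projection, so for all $\eta$ and $m$,
\begin{equation}\label{predict}
\norm{\EE[Z^N_\bk\,|\,Z^N_\bl:l_i<k_i\text{ for }i\in\eta]}_m\lesssim N^{-\gamma|\eta|}.
\end{equation}
Restricting the spectral integral to $|\omega|\le c/N$ and keeping only $q=1$ and $q=d$ gives
\begin{equation}\label{variance}
\Var\Big(\sum_{\bk\in\{1,\dots,N\}^d} Y_\bk\Big)\gtrsim N^{2d}\big(N^{-d}+N^{-1-\gamma(2d-2-r)}\big).
\end{equation}

\emph{Step 3: The germ.} Take the arrays $Z^N$ independent, and let $\cF_\bt$ be generated by all $Z^N_\bk$ with $\bk/N\le\bt$. Define $\Xi=N^{-d\beta}Z^N_\bk$ on the cube $[(\bk-1)/N,\bk/N]$, and $\Xi=0$ on all other rectangles. Each $\delta^\theta_\bu\Xi_{\bs,\bt}$ is a signed sum of at most $3^d$ values of $\Xi$ on sub-rectangles of $[\bs,\bt]$. A cube of side $1/N$ can occur only if all $h_i\ge1/N$. So \eqref{predict}, the tower property and $\alpha\le\beta$ give the required bounds.

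The Riemann sum at mesh $1/N$ is the Gaussian variable $N^{-d\beta}\sum_\bk Z^N_\bk$. Its mean is $N^{d(1-\beta-\gamma-\gamma\kappa)}$, and \eqref{variance} bounds its variance from below. Under \eqref{bad} and for small $\kappa$, the mean or the variance tends to infinity.
\end{proof}

\section{Local non-determinism without a filtration}\label{seclnd}
\noindent Let $\bz\in(0,1)^d$. In \cite{BHK}, a Gaussian field with natural filtration $\cF_\bt=\sigma(W_\bs:\bs\le\bt)$ is called additively, respectively multiplicatively, LND if for all $\bs\le\bt$ and all unit vectors $e$,
\begin{equation}\label{bhklnd}
\Var(\langle e,W_\bt\rangle|\cF_\bs)\gtrsim\sum_ih_i^{2\zeta_i},\qquad\text{respectively}\qquad\Var(\langle e,W_\bt\rangle|\cF_\bs)\gtrsim\bh^{2\bz}.
\end{equation}
These conditions alone do not give \eqref{old}. If $B$ is Brownian motion in $\RR^3$, then $W_\bt=B_{t_1+t_2}$ is additively LND with $\bz=(\frac12,\frac12)$, so $Q-n=1$. Yet its range is a null set, so it has no local time. We use a condition that also sees incomparable points.

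\begin{defn}\label{weak}
Let $W$ be a measurable $\RR^n$-valued field. Suppose that there are functions $\sigma_i:[0,1]^d\times(0,1]\to[0,\infty]$, Borel in the first argument, such that for every even $m$ and every $N$,
\begin{equation}\label{wlnd}
\Big|\EE\exp\Big(\ii\sum_{a=1}^m\langle z_a,W_{\bt^a}\rangle\Big)\Big|\le C_{m,N}\Big(1+\min_a|z_a|\,\sigma_i(\bt^a,h)\Big)^{-N}
\end{equation}
whenever $i\in[d]$, the vectors $z_a\ne0$ sum to zero, and $|t^a_i-t^b_i|\ge h$ for all $a\ne b$. We call $W$ \emph{additively weakly LND} if one can take $\sigma_i(\bt,h)=h^{\zeta_i}$. We call it \emph{multiplicatively weakly LND} if one can arrange that $\max_i\sigma_i(\bt,h_i)\ge\bh^\bz$ for all $\bt$ and all $\bh\in(0,1]^d$.
\end{defn}

\begin{lem}\label{examples}
\begin{enumerate}[label=(\alph*)]
\item A continuous Gaussian field that is additively LND and has a commuting natural filtration is additively weakly LND.
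\item The same holds in the multiplicative case if the components are i.i.d.
\item Let $W$ be measurable with i.i.d.\ components that are Gaussian or symmetric stable fields. Suppose that $\sum_{a\le m}u_aW^1_{\bt^a}$ has scale parameter at least $c_m|u_1|h^{\zeta_i}$ whenever $t^1_i\ge t^b_i+h$ for all $b>1$. Then $W$ is additively weakly LND.
\end{enumerate}
\end{lem}
\begin{proof}
Label the points in \eqref{wlnd} so that $\bt=\bt^1$ has the largest $i$-th coordinate. Then $t_i\ge h$. In case (c), the left side of \eqref{wlnd} is at most $\exp(-c(|z_1|h^{\zeta_i})^\nu)$, where $\nu$ is the index of stability.

In cases (a) and (b), let $\bs$ be obtained from $\bt$ by lowering $t_i$ by $h$. All the other $W_{\bt^b}$ are $\cF^{\{i\}}_\bs$-measurable. So the left side of \eqref{wlnd} is at most $\exp(-\frac12\Var(\langle z_1,W_\bt\rangle|\cF^{\{i\}}_\bs))$. By commutation we may replace $\cF^{\{i\}}_\bs$ with $\cF_\bs$, and (a) follows.

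For (b), let $\sigma_i(\bt,h)^2$ be a large constant times $\Var(W^1_\bt|\cF^{\{i\}}_\bs)$ if $h\le t_i$, and $\infty$ otherwise. This is Borel, since the conditional variance is continuous in $\bt$ and monotone in $s_i$. For a commuting filtration, $\EE[\,\cdot\,|\cF_\bs]$ is the product of the commuting projections $\EE^{\{i\}}_\bs$ \cite{Kho}. Hence $\Var(W^1_\bt|\cF_\bs)\le\sum_i\Var(W^1_\bt|\cF^{\{i\}}_\bs)$ for every $\bs\le\bt$, and \eqref{bhklnd} gives the required lower bound.
\end{proof}

The hypothesis of (c) follows from strong LND and from sectorial LND, for Gaussian fields \cite{Xiao} and for stable fields \cite{XiaoS}. For a Gaussian field, sectorial LND on a cube $I$ means that
\begin{equation}\label{sect}
\Var(W^1_\bt|W^1_{\bt^1},\dots,W^1_{\bt^m})\ge c\sum_i\min_b|t_i-t_i^b|^{2\zeta_i}\qquad(\bt,\bt^1,\dots,\bt^m\in I).
\end{equation}
This holds on $[\frac12,1]^d$ for the fractional Brownian sheet with Hurst index $\bz$ (\cite{WX}; see \cite[Lemma 3.2]{AWX}). For $d=1$ it goes back to Pitt \cite{Pitt}.

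\section{Local time regularity of weakly non-deterministic fields}\label{secloc}
\noindent For $\ba\in[0,1]^d$ put
\[
\Lambda(\ba)=\sum_i\frac{1-a_i}{\zeta_i}\quad\text{(additive case)},\qquad
\Lambda(\ba)=\min_i\frac{1-a_i}{\zeta_i}\quad\text{(multiplicative case)}.
\]
Let $\bg\in[0,1)^d$ and $\vartheta=|\frac12-\frac1p|$. For $2\le p\le\infty$ define
\[
\alpha_*(p,\bg)=\min\Big\{\Lambda\big(\bg\vee\tfrac12\big)-\frac n2,\ \ \Lambda\big(\bg\vee\tfrac1p\big)-\frac n{p'}\Big\}.
\]
For $1\le p<2$, in the additive case, define
\[
\alpha_*(p,\bg)=\min\Big\{\Lambda\big(\bg\vee(\tfrac12+\vartheta\bc)\big)-\frac n{p'}\ :\ \bc\in[0,1]^d,\ \sum_i\frac{c_i}{\zeta_i}\le n\Big\}.
\]

\begin{thm}\label{main}
Let $W$ be additively or multiplicatively weakly LND, and let $\alpha<\alpha_*(p,\bg)$.
\begin{enumerate}[label=(\roman*)]
\item If $p\in[2,\infty]$, then $\norm L_{C^\bg B^\alpha_{p,1}}$ has finite moments of all orders.
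\item Let $p\in[1,2)$. In the additive case, suppose that almost surely, for every $\kappa\in(0,1)$,
\begin{equation}\label{holder}
|W_\bt-W_\bs|\le C_\kappa(\omega)\sum_i|t_i-s_i|^{(1-\kappa)\zeta_i}\qquad\text{for all }\bs,\bt.
\end{equation}
Then $L\in C^\bg B^\alpha_{p,1}$ almost surely.
\end{enumerate}
\end{thm}

Taking $p=2$ and $\bg$ slightly above $\frac12$ recovers the theorem of \cite[Section 5]{BHK}. Now take $p=\infty$ and $\bg>0$ small. In the additive case with $Q>n$, we find that $L$ is jointly continuous and that $L_\bt\in C^\alpha$ for all $0<\alpha<(Q-n)/2$.

Below, $X\lessapprox Y$ means that $X\le C_\kappa2^{\kappa j}Y$ for every $\kappa>0$, uniformly in the frequency level $j$ and the rectangle $R$. In almost sure statements the constant may be random.

\subsection{A square function estimate}
The case $d=1$, $e_\bk=0$ of the next lemma is the theorem of \cite{GPRY}, and we follow its idea.

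\begin{lem}\label{square}
Let $m$ be even and let $Z_\bk$, $\bk\in\mathbb Z^d$, be finitely many complex functions in $L^m(\nu)$. Let $e_\bk\ge0$ satisfy
\[
\Big|\int Z_{\bk^1}\overline{Z_{\bk^2}}\cdots Z_{\bk^{m-1}}\overline{Z_{\bk^m}}\dd\nu\Big|\le e_{\bk^1}\cdots e_{\bk^m}
\]
whenever, for some $i$, the integers $k^1_i,\dots,k^m_i$ are distinct. Then
\[
\Big\|\sum_\bk Z_\bk\Big\|_{L^m(\nu)}\le C_{m,d}\Big(\Big\|\Big(\sum_\bk|Z_\bk|^2\Big)^{1/2}\Big\|_{L^m(\nu)}+\sum_\bk e_\bk\Big).
\]
\end{lem}
\begin{proof}
For finitely many vectors $x_l$ in a Hilbert space, put $S=\sum x_l$, $G=(\sum|x_l|^2)^{1/2}$ and
\[
D=\sum_{l_1,\dots,l_m\text{ distinct}}\langle x_{l_1},x_{l_2}\rangle\cdots\langle x_{l_{m-1}},x_{l_m}\rangle .
\]
By inclusion--exclusion, $D$ is a linear combination, over the partitions of $\{1,\dots,m\}$, of the sums over all indices that are constant on each block. The partition into singletons gives $|S|^m$ with coefficient $1$. Any other partition has $r\le m-2$ singletons. Summing over these first shows that its term is bounded by
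\[
|S|^r\prod_{|B|\ge2}\sum_l|x_l|^{|B|}\le|S|^rG^{m-r}.
\]
By Young's inequality, $|S|^m\le2\operatorname{Re}D+C_mG^m$.

Let $G_i^2=\sum_{k_1,\dots,k_i}|\sum_{k_{i+1},\dots,k_d}Z_\bk|^2$. Apply the last inequality pointwise, with $l=k_i$ and $x_l=(\sum_{k_{i+1},\dots,k_d}Z_\bk)_{k_1,\dots,k_{i-1}}\in\ell^2$. Then $|S|=G_{i-1}$ and $G=G_i$. The hypothesis gives $|\int D\dd\nu|\le(\sum e_\bk)^m$. Thus $\norm{G_{i-1}}_{L^m}\lesssim\norm{G_i}_{L^m}+\sum e_\bk$, and we iterate over $i=1,\dots,d$.
\end{proof}

\subsection{Moment bounds for the occupation measure}
For a rectangle $R$ with sides $\bh$ and for $\ba\in[0,1]^d$, put
\[
V_j(\ba)=\bh^\ba2^{j(n-\Lambda(\ba))},\qquad U_j(\ba)=\bh^\ba2^{j(n-\Lambda(\ba))_+}=\max_{0\le l\le j}V_l(\ba).
\]

\begin{prop}\label{blocks}
Let $W$ be weakly LND. For $m\ge2$, $p\in[2,\infty]$ and $\ba,\bb\in[0,1]^d$,
\[
\big\|\norm{\Delta_j\mu_R}_{L^p}\big\|_m\lessapprox V_j(\ba)^{1/2}\,U_j(\bb)^{1/2-1/p}\,|R|^{1/p}.
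\]
\end{prop}
\begin{proof}
We may assume that $m$ is a power of $2$. We have $V_j(\ba)\ge2^{-j\Lambda(\ba)}|R|$ and $U_j(\bb)\ge|R|$. So errors of size $2^{-jN}|R|$ with $N$ large can be absorbed. The block $j=0$ is of this size, because $\norm{\Delta_0\mu_R}_{L^q}\lesssim|R|$ for every $q$.

\emph{Step 1: Cells.} Fix $j\ge1$ and a small $\kappa>0$. Put $\rho=2^{-(1-\kappa)j}$ and $J=\lceil j/\min_i\zeta_i\rceil$. Let $\tau_i(\bt)$ be the smallest $h\in\{1,\frac12,\dots,2^{-J}\}$ such that $h=1$ or $\sigma_i(\bt,h)\ge\rho$. Either $\tau_i=2^{-J}$, and then $\tau_i^{\zeta_i}\le\rho$, or else $\sigma_i(\bt,\tau_i/2)<\rho$. So $\tau_i^{\zeta_i}\lesssim\rho$ for all $i$ in the additive case, and $\btau^\bz\lesssim\rho$ in the multiplicative case. In both cases
\begin{equation}\label{volume}
\prod_i\min\{h_i,\tau_i\}\le\bh^\ba\btau^{1-\ba}\lesssim\bh^\ba\rho^{\Lambda(\ba)}=:v.
\end{equation}

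Split $R$ according to the value of $\btau(\bt)$ and the parities of the index $\bk$ of the cell containing $\bt$ in the grid of mesh $\btau$. This gives $O(j^d)$ pieces, which we treat separately. Fix one piece and let $E_\bk$ be its intersection with the cell $\bk$. Then $|E_\bk|\lesssim v$ by \eqref{volume}.

Suppose that $\bt^a\in E_{\bk^a}$ and that $k^1_i,\dots,k^m_i$ are distinct. Then the $t^a_i$ are $\tau_i$-separated and $\sigma_i(\bt^a,\tau_i)\ge\rho$. If $z_a\in\operatorname{supp}\varphi_j$ and $\sum z_a=0$, then \eqref{wlnd} gives
\begin{equation}\label{tiny}
\Big|\EE\exp\Big(-\ii\sum_a\langle z_a,W_{\bt^a}\rangle\Big)\Big|\lesssim2^{-jN}\qquad\text{for every }N.
\end{equation}

\emph{Step 2: The case $p=2$.} Let $z\in\operatorname{supp}\varphi_j$. By \eqref{tiny}, Lemma \ref{square} applies on $\Omega$ to $Z_\bk=\int_{E_\bk}e^{-\ii\langle z,W_\bt\rangle}\dd\bt$, with $e_\bk=C_N2^{-jN}|E_\bk|$. We have $\sum|Z_\bk|^2\lesssim v|R|$. Since $\kappa$ is arbitrary,
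\begin{equation}\label{fourier}
\norm{\widehat{\mu_R}(z)}_m\lessapprox\big(\bh^\ba2^{-j\Lambda(\ba)}|R|\big)^{1/2}.
\end{equation}
Plancherel's theorem and Minkowski's inequality give the claim for $p=2$.

\emph{Step 3: From $m/2$ to $m$.} Let $\tnorm\cdot_m$ be the norm of $L^m(\Omega\times\RR^n)$. Choose an integrable $\Phi\ge(1+|\cdot|)^{-n-1}$ whose Fourier transform is supported in the unit ball. A suitable multiple of the convolution of $(1+|\cdot|)^{-n-1}$ with a non-negative band-limited Schwartz function will do. Put $\Phi_j=2^{jn}\Phi(2^j\cdot)$, so that $|K_j|\lesssim\Phi_j$.

Consider the real functions $Z_\bk(y)=\int_{E_\bk}K_j(y-W_\bt)\dd\bt$. We have
\[
\int_{\RR^n}\prod_aK_j(y-W_{\bt^a})\dd y=c\int_{z_1+\dots+z_m=0}\prod_a\varphi_j(z_a)e^{-\ii\langle z_a,W_{\bt^a}\rangle}\dd z_1\cdots\dd z_{m-1}.
\]
So by \eqref{tiny}, Lemma \ref{square} applies on $\Omega\times\RR^n$, again with $e_\bk=C_N2^{-jN}|E_\bk|$. Moreover,
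\[
\sum_\bk|Z_\bk|^2\le\max_\bk|Z_\bk|\sum_\bk|Z_\bk|\lesssim2^{jn}v\,\Phi_j*\mu_R .
\]
It follows that
\begin{equation}\label{recursion}
\tnorm{\Delta_j\mu_R}_m\lessapprox V_j(\ba)^{1/2}\tnorm{\Phi_j*\mu_R}_{m/2}^{1/2}+2^{-jN}|R|.
\end{equation}

We now prove by induction over $m=1,2,4,\dots$ that
\begin{equation}\label{induction}
\tnorm{\Phi_j*\mu_R}_m\lessapprox U_j(\bb)^{1-1/m}|R|^{1/m}.
\end{equation}
For $m=1$ this is clear. If it holds for $m/2$, then \eqref{recursion} gives
\begin{equation}\label{lm}
\tnorm{\Delta_j\mu_R}_m\lessapprox V_j(\ba)^{1/2}U_j(\bb)^{1/2-1/m}|R|^{1/m}.
\end{equation}
Since $\Phi_j*\mu_R=\Phi_j*\sum_{l\le j}\Delta_l\mu_R$, summing \eqref{lm} over the levels $l\le j$ with $\ba=\bb$ gives \eqref{induction} for $m$.

\emph{Step 4: Conclusion.} Bernstein's inequality gives $\norm{\Delta_j\mu_R}_{L^\infty}\lesssim2^{jn/m}\norm{\Delta_j\mu_R}_{L^m}$. Together with \eqref{lm} and $|R|\le U_j(\bb)$, this proves the case $p=\infty$ up to a factor $2^{jn/m}$. That factor is harmless, because moments increase with $m$ and $m$ is arbitrarily large. The remaining $p$ follow from $\norm f_{L^p}\le\norm f_{L^2}^{2/p}\norm f_{L^\infty}^{1-2/p}$ and H\"older's inequality.
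\end{proof}

\begin{rem}
The estimate \eqref{fourier} involves only the real-valued field $\langle z/|z|,W\rangle$. So for $p=2$, the assumption of i.i.d.\ components in Lemma \ref{examples}(b) is not needed.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of (i)]
The bound of Proposition \ref{blocks} equals $\bh^{\bx}2^{-je}$, where
\[
\bx=1-\frac{1-\ba}2-\vartheta(1-\bb),\qquad
e=\min\Big\{\frac{\Lambda(\ba)}2-\frac n2,\ \frac{\Lambda(\ba)}2+\vartheta\Lambda(\bb)-\frac n{p'}\Big\}.
\]
Write $\Lambda_q=\Lambda(\bg\vee\frac1q)$. In the additive case choose $\ba$ and $\bb$ by
\[
\tfrac12(1-\ba)=1-\bg\vee\tfrac12,\qquad\vartheta(1-\bb)=\bg\vee\tfrac12-\bg\vee\tfrac1p .
\]
In the multiplicative case choose them by
\[
\tfrac12(1-\ba)=\Lambda_2\,\bz,\qquad\vartheta(1-\bb)=(\Lambda_p-\Lambda_2)\,\bz .
\]
These vectors lie in $[0,1]^d$. In the second case this follows from $\Lambda_q=\min\{\Lambda(\bg),1/(q'\max_i\zeta_i)\}$. For $p=2$ the choice of $\bb$ is irrelevant. In both cases $\bx\ge\bg$ and $e=\alpha_*$, so
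\begin{equation}\label{fixedR}
\big\|\bh^{-\bg}\norm{\Delta_j\mu_R}_{L^p}\big\|_m\lessapprox2^{-j\alpha_*}.
\end{equation}

It remains to move the supremum over $R$ inside the norm. For every measurable set $E\subset[0,1]^d$ we have $\norm{\Delta_j\mu_E}_{L^p}\lesssim2^{jn}|E|$. Since all $\gamma_i<1$, this settles $j=0$, and it settles the rectangles with a side below $2^{-Mj}$ if $M$ is large. Any other rectangle has $\bh^\bg\ge2^{-dMj}$. It contains a rectangle $R'$ with corners in $2^{-M'j}\mathbb Z^d$ and $|R\setminus R'|\le2d\,2^{-M'j}$. For large $M'$, the contribution of $R\setminus R'$ is negligible.

There are $O(2^{2dM'j})$ such $R'$. Taking the maximum over them costs a factor $C2^{2dM'j/m}$ in $L_m$, and $m$ is arbitrary. So \eqref{fixedR} holds with the supremum inside. Multiply by $2^{j\alpha}$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\rho\in[2^{-j},1]$. Cover $R$ by boxes with sides $\rho^{1/\zeta_i}$. By \eqref{holder}, each box is mapped into a ball of radius $C2^{\kappa j}\rho$. Let $G$ be the union of the concentric balls of radius $(C+1)2^{\kappa j}\rho$. Since $K_j$ is a rescaled Schwartz function, for all $q\in[1,\infty]$ and all $N$,
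\begin{equation}\label{support}
|G|\lesssim2^{n\kappa j}\rho^n\prod_i\max\{1,h_i\rho^{-1/\zeta_i}\},\qquad\norm{\Delta_j\mu_R}_{L^q(G^c)}\lesssim2^{-jN}|R| .
\end{equation}

Take the smallest $\rho\ge2^{-j}$ with $\sum_{i:\,h_i^{\zeta_i}>\rho}1/\zeta_i\le n$. Put $c_i=1$ if $h_i^{\zeta_i}>\rho$, and $c_i=0$ if $h_i^{\zeta_i}<\rho$. If $\rho=2^{-j}$, set the remaining $c_i$ to $0$. If $\rho>2^{-j}$, minimality lets us choose them in $[0,1]$ with $\sum c_i/\zeta_i=n$. In both cases $\sum c_i/\zeta_i\le n$ and
\[
|G|\lesssim2^{n\kappa j}\,\bh^\bc\,2^{-j(n-\sum c_i/\zeta_i)}.
\]

By (i), almost surely $\norm{\Delta_j\mu_R}_{L^2}\lessapprox\bh^\bx2^{-j(\Lambda(\bx)-n/2)}$ for every vertex $\bx$ of the box $[\frac12,\bg\vee\frac12]$. The right side is log-affine in $\bx$, so the bound holds uniformly on this box. Use it with $\bx=(\bg-\vartheta\bc)\vee\frac12$. H\"older's inequality on $G$ gives
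\[
\norm{\Delta_j\mu_R}_{L^p}\lessapprox\bh^{\bx+\vartheta\bc}\,2^{-j(\Lambda(\bx+\vartheta\bc)-n/p')}\le\bh^\bg2^{-j\alpha_*},
\]
because $\bx+\vartheta\bc=\bg\vee(\frac12+\vartheta\bc)$.
\end{proof}

\subsection{Optimality}
\begin{thm}\label{optimal}
Let $W$ be a continuous centered Gaussian field with i.i.d.\ components. Suppose that \eqref{sect} holds on some cube $I$ and that $\Var(W^1_\bt-W^1_\bs)\lesssim\sum_i|t_i-s_i|^{2\zeta_i}$. Let $p\in[1,\infty]$ and $\bg\in[0,1)^d$, and let $\alpha$ exceed the additive exponent $\alpha_*(p,\bg)$. Then $L\notin C^\bg B^\alpha_{p,\infty}$ with positive probability.
\end{thm}
\begin{proof}
After restricting and rescaling, we may assume $I=[0,1]^d$. Then $W$ is additively weakly LND, and \eqref{holder} holds by Kolmogorov's criterion. Given $\bx\in[0,1]^d$, let $R_j$ be a rectangle with $h_i=1$ if $\gamma_i<x_i$, and $h_i=2^{-j/\zeta_i}$ otherwise. Then
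\begin{equation}\label{shape}
\bh^{\bx-\bg}=2^{j(\Lambda(\bx)-\Lambda(\bg\vee\bx))}.
\end{equation}
Put $f_j=\Delta_j\mu_{R_j}$ and let $z\in\operatorname{supp}\varphi_j$. The upper bound on increments gives
\[
\EE|\widehat{\mu_{R_j}}(z)|^2=\int_{R_j^2}e^{-|z|^2\Var(W^1_\bt-W^1_\bs)/2}\dd\bs\dd\bt\gtrsim2^{-jQ}|R_j| .
\]
For four points, let $g_i$ and $g_i'$ be the gaps between the two smallest and between the two largest $i$-th coordinates. Applying \eqref{sect} to the extreme points gives
\[
\Var(W^1_{\bt^1}-W^1_{\bt^2}+W^1_{\bt^3}-W^1_{\bt^4})\gtrsim\sum_i\big(g_i^{2\zeta_i}+(g_i')^{2\zeta_i}\big).
\]
Integrating one coordinate at a time, we get $\EE|\widehat{\mu_{R_j}}(z)|^4\lesssim(2^{-jQ}|R_j|)^2$. By Plancherel and the Paley--Zygmund inequality, the event
\begin{equation}\label{lower}
\norm{f_j}_{L^2}^2\ge c\,2^{j(n-Q)}|R_j|
\end{equation}
has probability bounded below uniformly in $j$. So with positive probability it occurs for infinitely many $j$. We claim that for these $j$,
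\begin{equation}\label{claim}
\norm{f_j}_{L^p}\gtrapprox\bh^\bx2^{-j(\Lambda(\bx)-y)}
\end{equation}
for each pair $(\bx,y)$ such that $\Lambda(\bg\vee\bx)-y$ appears in the definition of $\alpha_*$. By \eqref{shape}, this proves the theorem.

Let $p\ge2$. By \eqref{support}, $\norm{f_j}_{L^2}\le|G|^\vartheta\norm{f_j}_{L^p}+C2^{-jN}|R_j|$. The choice $\rho=1$ gives \eqref{claim} for $(\bx,y)=(\frac12,\frac n2)$. The choice $\rho=2^{-j}$ gives $|G|\lesssim2^{n\kappa j}2^{j(Q-n)}|R_j|$, and hence \eqref{claim} for $(\bx,y)=(\frac1p,\frac n{p'})$.

Let $p<2$ and $\sum c_i/\zeta_i\le n$. Use Proposition \ref{blocks} in $L^\infty$, with $\ba=0$ and $\bb=1-\bc$. By Borel--Cantelli, almost surely
\[
\norm{f_j}^2_{L^\infty}\lessapprox2^{j(n-Q)}\,\bh^{1-\bc}\,2^{j(n-\sum c_i/\zeta_i)}.
\]
Insert this and \eqref{lower} into $\norm{f_j}_{L^p}\ge\norm{f_j}_{L^2}^{2/p}\norm{f_j}_{L^\infty}^{-2\vartheta}$. The result is \eqref{claim} for $(\bx,y)=(\frac12+\vartheta\bc,\frac n{p'})$.
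\end{proof}

Theorem \ref{main} is thus optimal already among the fields of \cite{BHK}. Let $B^1,\dots,B^d$ be independent fractional Brownian motions in $\RR^n$ with Hurst indices $\zeta_i$. The field $\sum_iB^i_{t_i}$ is additively LND, has a commuting filtration, and satisfies the hypotheses of Theorem \ref{optimal}. Each field $\bt\mapsto B^i_{t_i}$ is multiplicatively LND with a commuting filtration. Theorem \ref{optimal} with $d=1$ shows that one of them admits no exponent above the multiplicative $\alpha_*$.

\subsection{The fractional Brownian sheet}
The sheet vanishes on the coordinate hyperplanes. This creates exactly one further constraint.

\begin{thm}\label{fbs}
Let $W$ be an $\RR^n$-valued fractional Brownian sheet on $[0,1]^d$ with Hurst index $\mathbf H$. Let $p\in[2,\infty]$ and $\bg\in[0,1)^d$. With the additive exponent $\alpha_*$ for $\bz=\mathbf H$, put
\[
\alpha_{\mathbf H}=\min\Big\{\alpha_*(p,\bg),\ \min_i\frac{1-\gamma_i}{H_i}-\frac n{p'}\Big\}.
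\]
If $\alpha<\alpha_{\mathbf H}$, then $L\in C^\bg B^\alpha_{p,1}$ almost surely. If $\alpha>\alpha_{\mathbf H}$, then $L\notin C^\bg B^\alpha_{p,\infty}$ with positive probability. For $d\ge2$ and $p=2$, we have $\alpha_{\mathbf H}=\min_i\frac{1-\gamma_i}{H_i}-\frac n2$.
\end{thm}
\begin{proof}
Let $\alpha<\alpha_{\mathbf H}$. Since $\alpha_{\mathbf H}+n/p'>0$, we may assume $\alpha+n/p'>0$. Let $\nu$ be a finite measure and $\nu_\sigma$ its image under $y\mapsto\sigma y$, where $\sigma\le1$. Treating the frequencies above and below $1/\sigma$ separately gives
\[
\norm{\nu_\sigma}_{B^\alpha_{p,1}}\lesssim\sigma^{-\alpha-n/p'}\big(\norm\nu_{B^\alpha_{p,1}}+\nu(\RR^n)\big).
\]
Consider the boxes $D_\btau=[\btau/2,\btau]$ with $\tau_i\in\{1,\frac12,\frac14,\dots\}$. The field $(W_{\tau_1t_1,\dots,\tau_dt_d})_\bt$ has the law of $\btau^{\mathbf H}W$, and Theorem \ref{main}(i) applies on $[\frac12,1]^d$. Hence
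\[
\EE\sup_{R\subset D_\btau}\bh^{-\bg}\norm{\mu_R}_{B^\alpha_{p,1}}\lesssim\prod_i\tau_i^{1-\gamma_i-H_i(\alpha+n/p')}.
\]
This is summable in $\btau$, and $\mu_R=\sum_\btau\mu_{R\cap D_\btau}$. The first assertion follows.

For $\alpha>\alpha_*$, the second assertion is Theorem \ref{optimal}. For the other constraint, fix $i$ and $H'<H_i$. Let $R_j$ have $i$-th side $[0,h]$ with $h=2^{-j/H'}$, and all other sides $[0,1]$. As $W$ vanishes for $t_i=0$, \eqref{holder} gives $2^j\sup_{R_j}|W|\to0$ almost surely. Since $K_1(0)>0$, for large $j$ we have $\Delta_j\mu_{R_j}\gtrsim2^{jn}h$ on a ball of radius $c2^{-j}$. So $\norm{\Delta_j\mu_{R_j}}_{L^p}\gtrsim2^{jn/p'}h$. Therefore $L\in C^\bg B^\alpha_{p,\infty}$ forces $\alpha+n/p'\le(1-\gamma_i)/H'$, and we let $H'\uparrow H_i$.

Finally, $\Lambda(\bg\vee\frac12)\ge\frac12\sum_i\frac{1-\gamma_i}{H_i}\ge\min_i\frac{1-\gamma_i}{H_i}$ when $d\ge2$.
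\end{proof}

\section{Further perspectives and concluding remarks}
\noindent The regularization by noise result of \cite[Section 6]{BHK} uses the noise only through its continuity and the case $p=2$ of Theorem \ref{main}. It therefore holds, with the same exponents, for every continuous weakly LND field with two parameters. This includes strongly LND Gaussian fields and continuous strongly LND stable fields, whether or not their filtrations commute.

Two questions remain open. The first is the exact range of the sewing lemma for arbitrary filtrations when $d\ge3$. Theorem \ref{counter} shows that no fixed $\beta<1$ makes commutation superfluous in all dimensions, but we do not claim that $\lambda_d$ is optimal beyond the plane. The second concerns the critical cases $\beta=(3-\gamma)/4$ and $\alpha=\alpha_*$, which our estimates do not decide.

\end{document}
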